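# The Event-Chain Web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Krauth and Maggs found numerically that event-chain Monte Carlo, tuned to the correct pressure, decorrelates a one-dimensional chain of $n$ particles in order $n^{3/2}$ steps. We prove this by representing the algorithm through a web of coalescing paths. For hard rods, and for a large class of smooth potentials that need not be convex, the total variation mixing time from every initial state is $W+O(n^{3/2})$, where $W$ is an explicit volume. It is never of smaller order than $n^{3/2}$. In particular, hard rods have a worst-case cutoff at time $n^2/2$.

## Introduction

Stand $n$ columns of real heights $h_i$, $i\in\mathbb Z_n$, on a ring and put a pointer on one of them. Let the column under the pointer grow at unit speed while the others stay fixed. Writing $g_i=h_{i+1}-h_i$ and $x^\pm=\max(\pm x,0)$, let the pointer jump
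$$
j\to j+1\ \text{ at rate } V'(g_j)^-,\qquad j\to j-1\ \text{ at rate } V'(g_{j-1})^+ . \tag{0.1}
$$
This is event-chain Monte Carlo (ECMC) [3, 17] for a chain with nearest-neighbour energy $V$, where $h_i$ is the displacement of the $i$th particle.

The gradients and the pointer form a non-reversible Markov process. Integration by parts shows that it preserves the following measure $\pi$. The pointer is uniform and, independently, the gradients have density proportional to $\prod_i e^{-V(g_i)}$ on $\{\sum_i g_i=0\}$. In equilibrium the mean jump rate is bounded in $n$, so time measures computational work.

We treat two kinds of potential.

- *Smooth potentials.* Here $V\in C^1(\mathbb R)$ and $V'$ grows at most polynomially. For some $b,\kappa>0$ we have $V'\ge\kappa$ on $[b,\infty)$ and $V'\le-\kappa$ on $(-\infty,-b]$. The harmonic chain $V(g)=g^2/2$ is the basic example.
- *Hard rods.* Here $V(g)=g$ for $g\ge-1$ and $V=\infty$ otherwise, so $1+g_i$ is the free space between two rods. The pointer moves left at rate one, and moves right when its rod touches the next one. If several rods touch, the simultaneous jumps are regarded as successive.

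Let $\rho$ be the probability density proportional to $e^{-V}$. We assume throughout that
$$
\int g\,\rho(g)\,dg=0. \tag{0.2}
$$
Adding a linear term to $V$ changes the rates but not $\pi$. Condition (0.2) says that this term, the *factor field* of [12], matches the pressure. It holds for the rods above, and can always be arranged if $V'(g)\to\pm\infty$ as $g\to\pm\infty$.

Columns only grow, so they cannot become level until the volume
$$
W=\sum_i\big(\max_l h_l-h_i\big) \tag{0.3}
$$
has been supplied. In equilibrium $W$ is of order $n^{3/2}$. We show that once this volume has been supplied, a further time of order $n^{3/2}$ suffices for mixing. There are two steps:

1. the construction of a web of coalescing paths that describes the heights, with an estimate valid above an arbitrary initial profile (Theorems 1.1 and 1.3);
2. a general mixing criterion, and its verification for ECMC by means of the web (Theorems 2.1 and 2.2).

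Our web resembles the Brownian web of Fontes, Isopi, Newman and Ravishankar [8], which builds on Arratia [1] and on Tóth and Werner [22]. There, coalescing paths from all starting points form a single object, and finitely many of them confine the rest. Here the starting points are pairs (site, height). Two paths enclose everything the pointer does over a long period, and two copies of the algorithm can be driven by the same web. No scaling limit needs to be taken.

The prediction $n^{3/2}$ is due to Lei, Krauth and Maggs [12]. Maggs [14] related it to the true self-repelling motion of [22], and similar scalings were found for a lattice analogue, the lifted TASEP [6, 16]. For hard rods with random restarts and no factor field, Lei and Krauth [11] obtained the order $n^2\log n$. The closest rigorous work is by Eberle and Lörler [5], for the harmonic chain. They show that the $L^2$ relaxation time is at least of order $n^{3/2}$, and at most of order $n^2$ for a modified dynamics. For comparison, the Gibbs sampler with convex $V$ needs order $n^3\log n$ updates [4]. We know of no earlier mixing bound of order $n^{3/2}$ for ECMC on the ring.

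On the infinite line and for even $V$, (0.1) is a self-repelling walk. The description of its heights by independent edge processes is due to Tóth [20] and to Tóth and Vető [21]. See [10, 9] for recent scaling limits of related walks, and [15] for the limit process above a barrier. On a ring that description fails once the pointer has gone all the way round. Our contributions are the estimate for arbitrary profiles and a coupling that cuts the ring at several different places in turn.

## 1 Event-Chain Web: Construction

In this section the columns stand on a finite segment of $\mathbb Z$, and each end column has just one neighbour. Constants $c,C>0$ depend only on $V$ and may change from line to line.

Give each edge a clock that runs while the pointer is at one of its ends. In that clock the gradient on the edge moves at speed $\pm1$. It turns exactly when the pointer crosses the edge, at a rate depending only on this gradient and its direction. Call this motion the *zigzag* of the edge. On a segment the pointer cannot change sides of an edge without crossing it. We may therefore sample all the zigzags independently in advance and let the pointer follow them.

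Fix a site $k$. Each edge has a *near* end, the one closer to $k$, and a *far* end. We describe the edges to the right of $k$. Those to the left are treated identically, with $V(-g)$ in place of $V(g)$. The zigzag descends while the pointer is on the near side, and ascends otherwise.

The two heights on the edge $(i,i+1)$ trace an increasing staircase. Let $F_i(y)$ be the far height when the near height passes $y$. It is a nondecreasing step function, which we take right-continuous. The *path from* $(i,y)$ is given by
$$
y_i=y,\qquad y_{l+1}=F_l(y_l)\quad(l\ge i). \tag{1.1}
$$
Sites play the role of time. These paths cannot cross, and they stay together once they meet. The *web* is the collection of all of them.

**Theorem 1.1.** *Let the initial heights be $h$ and the initial pointer position be $j$.*

*(i) Let $y>1+\max h$, and let $\theta$ be the time at which column $k$ reaches $y$. Almost surely $\theta$ is finite, and the heights at time $\theta$ follow the path from $(k,y)$ up to the first site $l$ with $y_l=h_l$. If there is such a site and $l>j$, the pointer has not reached it by time $\theta$.*

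*(ii) The zigzags can be sampled together with stationary processes $(\xi_i(y))_{y\in\mathbb R}$ and variables $T_i\ge0$, independently for different edges, as follows. The law of $\xi_i$ does not depend on the initial state, $\xi_i(y)$ has density $\rho$, and*
$$
F_i(y)=y+\xi_i(y)\ \text{ for all } y\ge\max(h_i,h_{i+1})+T_i,\qquad P(T_i>d)\le Ce^{-cd}. \tag{1.2}
$$

*(iii) Suppose $j\le i$ and $y\ge h_i$. For hard rods, $F_i(y)$ equals either $h_{i+1}$ or $y+\xi_i(y)$. For smooth $V$,*
$$
P\big(F_i(y)\ne h_{i+1},\ |F_i(y)-y|>d\big)\le Ce^{-cd}, \tag{1.3}
$$
$$
P\big(F_i(y)=h_{i+1}\big)\ge\exp(-D^C)\quad\text{if } D\ge2 \text{ and } y\le h_{i+1}+D. \tag{1.4}
$$

**Remark 1.2.** Well above the initial profile, the web thus coincides with the *free web* generated by the maps $y\mapsto y+\xi_i(y)$. Each free path is a random walk with step density $\rho$, which is centred by (0.2). Two different initial states can be given the same free web: first sample $\xi_i$, then sample each zigzag and its $T_i$ from their conditional law given $\xi_i$.

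**Proof of Theorem 1.1.** We begin with (ii) and (iii). Write $u$ and $v$ for the initial near and far heights of the edge.

For hard rods everything is explicit. To the right of $k$, mark the points of a rate one Poisson process on the far column. Let $y+\xi_i(y)$ be the first mark above $y-1$. This equals $F_i(y)$ for $y\ge v+1$.

To the left of $k$, mark the near column instead. Let $y+\xi_i(y)$ be one plus the last mark below $y$. This equals $F_i(y)$ as soon as that mark exceeds $u$. In both cases, if the pointer starts on the near side, then $F_i(y)=v$ for all remaining $y$. This proves (ii) and (iii) for rods.

Now let $V$ be smooth. Outside $[-b,b]$ the zigzag never turns while moving towards this interval, and turns at rate at least $\kappa$ while moving away from it. Hence it enters $[-b,b]$ at a near height that exceeds $\max(u,v)$ by at most a variable with an exponential tail, uniformly in $u,v$.

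Inside the interval the rates are bounded. So from any state with $|g|\le b$, the zigzag passes downwards through $-b$ within a bounded time with probability at least $c$. By repeated trials, the time until the next such passage has a uniformly exponential tail.

These passages cut the zigzag into i.i.d. cycles. Measure a cycle by the near height gained during it. This length has an exponential moment. It also has a density, being the depth of the initial dip below $-b$ plus an independent variable. A renewal process with such increments can be coupled to its stationary version so that the two agree after a time with an exponential moment [2, Section VII.2].

Let $\xi_i$ be the stationary version of the regenerative process $F_i(y)-y$, coupled in this way from the first passage onwards. This gives (1.2). The zigzag preserves the product of $\rho$ and the uniform law on its two directions. Hence the expected time per cycle spent descending through $dg$ is proportional to $\rho(g)\,dg$, and $\xi_i(y)$ has density $\rho$.

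For (iii), the zigzag starts by descending. If $F_i(y)\ne v$, it has already turned, and so has already met $[-b,b]$. Then $|F_i(y)-y|$ is at most $b$ plus the length of the cycle containing $y$, where the first, incomplete, cycle begins on entry to $[-b,b]$. The expected number of cycles beginning in any unit interval is bounded. Summing over unit intervals below $y$ shows that the cycle containing $y$ has a uniformly exponential tail. This is (1.3).

If $y\le v+D$, the probability of no turn before near height $y$ is at least $\exp(-\int_{-D}^{b}|V'|)$. Polynomial growth gives (1.4).

It remains to prove (i). Some height tends to infinity. Since the zigzags are recurrent, so do its neighbours, and hence all heights. Thus $\theta<\infty$.

At time $\theta$ the pointer is on the near side of every edge. The far height on $(i,i+1)$ is therefore $F_i$ of the near height, unless the latter is a jump point of $F_i$. By induction the near height is $y_i$, which depends only on the edges between $k$ and $i$ and is independent of $F_i$.

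The only possible fixed jump point above $h_i$ is $h_{i+1}+1$, for rods. It is almost surely avoided, because $y>1+\max h$ and, for $i>k$, the law of $y_i$ has no atom above $h_i$. Finally, if the pointer starts on the near side, then $F_i(y_i)=h_{i+1}$ almost surely means that the edge has not been crossed. ∎

We next follow a path down to the initial profile, which acts as an absorbing barrier. Near the barrier the steps of the path are biased, and the barrier may be arbitrarily rough. The following theorem shows that the total bias is nevertheless negligible.

**Theorem 1.3.** *Consider the path from $(0,y_0)$, with $y_0>h_0$, across at most $n$ edges that all have the pointer initially on their near side. Call a site $i$ alive if $y_l>h_l$ for all $0\le l\le i$, and put*
$$
S_i=y_0+\sum_{0\le l<i}\xi_l(y_l).
$$
*Then $S$ is a random walk with step density $\rho$. With probability tending to one as $n\to\infty$, uniformly in $h$ and $y_0$, we have $|y_i-S_i|\le n^{1/4}$ at every alive site.*

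**Proof.** Let $\mathcal F_i$ be generated by the variables of the edges between $0$ and $i$. The height $y_i$ is $\mathcal F_i$-measurable and $\xi_i$ is independent of $\mathcal F_i$, which gives the first assertion. For rods, $y_i=S_i$ at alive sites by Theorem 1.1(iii). Assume from now on that $V$ is smooth.

We first need an estimate for a random walk $R$ with step density $\rho$ and any starting point. Let $(m_i)$ be any real sequence and let $\tau=\min\{i\ge0:R_i\le m_i\}$. Put $\ell=\lceil\log^4n\rceil$ and $D'=C_1\log n$, with $C_1$ fixed. We claim that for large $n$,
$$
E\,\#\{i\le\min(\tau,n):R_i\le m_i+D'\}\le3\ell+1. \tag{1.5}
$$

Let $\sigma^2$ be the variance of $\rho$. By Cramér's theorem [18, Chapter VIII], the ratio of $P(R_\ell-R_0\le z\sigma\sqrt\ell)$ to the standard normal distribution function at $z$ tends to one, uniformly for $|z|=o(\ell^{1/6})$. This range includes $|z|\le4\sqrt{\log n}$, and $D'/\sqrt\ell=O(1/\log n)$. Using monotonicity outside the range $|z|\le3\sqrt{\log n}$, we get
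$$
P(R_\ell-R_0\le x+D')\le2P(R_\ell-R_0\le x)+1/n\qquad\text{for all }x.
$$
For $i\ge\ell$, conditioning at step $i-\ell$ now gives
$$
\begin{aligned}
P(\tau\ge i,\ R_i\le m_i+D')&\le2P(\tau>i-\ell,\ R_i\le m_i)+1/n\\
&\le2P(i-\ell<\tau\le i)+1/n .
\end{aligned}
$$
Summing over $i$ and adding the first $\ell$ indices proves (1.5).

Return to the path, and consider the alive sites $i$ that have an edge to their right. Put $d_i=y_i-h_{i+1}$. Call $i$ *irregular* if $y_{i+1}\ne y_i+\xi_i(y_i)$, and let $I$ be the expected number of irregular sites. By (1.2),
$$
P(i\text{ is irregular}\mid\mathcal F_i)\le Ce^{-c(y_i-h_i)}+Ce^{-cd_i^+}.
$$
Since $y_{i+1}-h_{i+1}=d_i+(y_{i+1}-y_i)$, (1.3) gives
$$
E\big[e^{-c(y_{i+1}-h_{i+1})};\ i+1\text{ alive}\mid\mathcal F_i\big]\le Ce^{-cd_i^+/2}.
$$
Consequently, for some fixed $c_1>0$,
$$
I\le C+C\,E\sum_{i\text{ alive}}e^{-c_1d_i^+}.
$$

Set $D=5c_1^{-1}\log\log n$ and $D'=c_1^{-1}\log n$. Let $K$ and $N$ be the expected numbers of alive sites with $d_i\le D$ and with $d_i\le D'$, respectively. Then
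$$
I\le C\big(1+K+N\log^{-5}n\big). \tag{1.6}
$$
At an alive site with $d_i\le D$, the path is absorbed in the next step with conditional probability at least $\exp(-D^C)$, by (1.4). Absorption occurs at most once, so $K\le\exp(D^C)=n^{o(1)}$.

To bound $N$, cut the alive sites into runs, ending a run at each site that is irregular or has $d_i\le D$. Each run begins at a stopping time. Up to and including its last site, the path agrees with a random walk that has step density $\rho$. Before that last site, the walk stays above $m_i=h_{i+1}+D$. Applying (1.5) to each run yields
$$
N\le(3\ell+1)(1+K+I).
$$
Substitute this into (1.6). The coefficient of $I$ on the right tends to zero, and $I\le n$ is finite. Hence $I\le C(1+K)=n^{o(1)}$.

With probability tending to one there are thus at most $n^{1/5}$ irregular sites. By (1.3) and the exponential tails of $\rho$, with probability tending to one, all the $|\xi_i(y_i)|$ and all increments between alive sites are at most $\log^2n$ in absolute value. Then $|y_i-S_i|\le2n^{1/5}\log^2n\le n^{1/4}$ at every alive site. ∎

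## 2 Convergence to Equilibrium

We return to the ring. A state $x$ consists of the heights and the pointer. We write $P_t(x,\cdot)$ for the law of the gradients and the pointer at time $t$, and $\|\cdot\|$ for total variation distance.

Our criterion allows two copies of a Markov process on such states to run on different clocks. In a *move*, we choose a stopping rule for each copy on the basis of the joint history so far. We then run the copies under some coupling of the two stopped trajectories. By the strong Markov property, after any sequence of moves each copy is still a trajectory of the original process.

The two conditions are as follows.

**(G)** The heights are continuous and nondecreasing, and their sum grows at unit speed. The dynamics commutes with adding a constant to all heights.

**(M)** There are $H,p>0$ with the following property. For every $M$ and any two states with all heights at most $M$, some finite sequence of moves keeps all heights at most $M+H$ and, with probability at least $p$, leaves the copies in the same state.

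**Theorem 2.1.** *Suppose that (G) and (M) hold. For states $x,x'$, let $W^*=\max(W(x),W(x'))$. Then for $t\ge W^*$,*
$$
\|P_t(x,\cdot)-P_t(x',\cdot)\|\le(1-p)^{\lfloor(t-W^*)/(nH)\rfloor}.
$$

**Proof.** Add a constant to the heights of $x'$ so that both states have the same total height $\Sigma$. Let $M_0$ be the largest height in either state. Then $nM_0-\Sigma=W^*$.

Apply (M) successively with $M=M_0,\ M_0+H,\dots$, until the copies are in the same state, and from then on move them together. This happens within $l$ rounds with probability at least $1-(1-p)^l$.

By (G), the time elapsed for each copy is its total height minus $\Sigma$. The copies therefore reach their common state at the same time. That time is at most $n(M_0+lH)-\Sigma=W^*+lnH$. The coupling inequality finishes the proof. ∎

We can now state the main result. Put $d_x(t)=\|P_t(x,\cdot)-\pi\|$.

**Theorem 2.2.** *Consider ECMC for hard rods or for a smooth potential satisfying (0.2). There are $c,C,n_0$, depending only on $V$, such that for all $n\ge n_0$, all initial states $x$ and all $t\ge0$,*
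$$
d_x(t)\le C\exp\Big(-c\,\frac{t-W(x)}{n^{3/2}}\Big), \tag{2.1}
$$
$$
d_x(t)\ge1-C\exp\Big(-c\,\frac{W(x)-t}{n^{3/2}}\Big), \tag{2.2}
$$
$$
d_x(t)\ge1-\frac{Ct}{n^{3/2}}. \tag{2.3}
$$

**Remark 2.3.** For each $\varepsilon\in(0,1)$, the time at which $d_x$ falls to $\varepsilon$ is therefore $W(x)+O_\varepsilon(n^{3/2})$, and is at least $c_\varepsilon n^{3/2}$. It has order exactly $n^{3/2}$ from the flat state and from typical equilibrium states. There is a cutoff at $W(x)$ whenever $W(x)/n^{3/2}\to\infty$.

For rods, $h_{z+l}\ge h_z-l$ for every site $z$ and $0\le l<n$. Hence $W\le n(n-1)/2$, with equality when all rods are packed together. The worst-case mixing time is thus $n^2/2+O_\varepsilon(n^{3/2})$.

**Proof of Theorem 2.2.** We begin with the lower bounds. The local limit theorem for densities gives $\sup\rho^{*m}\le Cm^{-1/2}$ and $\rho^{*n}(0)\ge cn^{-1/2}$ for large $n$. Under $\pi$, any $\lceil n/2\rceil$ of the gradients therefore have joint density at most $C\prod\rho(g_i)$.

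Each difference $h_i-h_0$ is a partial sum of gradients along one half of the ring. Apply Doob's inequality to the exponentials of these sums with parameter $\pm n^{-1/2}$. Since $W\le2n\max_i|h_i-h_0|$, we obtain
$$
\pi(W>sn^{3/2})\le Ce^{-cs}. \tag{2.4}
$$
Along any trajectory $W$ decreases at rate at most one, so (2.4) implies (2.2).

Next let $\psi_i=(\lfloor n/5\rfloor-\operatorname{dist}(i,0))^+$ and
$$
\Lambda=\sum_i\psi_ig_i=\sum_i(\psi_{i-1}-\psi_i)h_i .
$$
This observable changes at speed at most one. It involves fewer than $n/2$ gradients, and $\sum_i\psi_i^2\ge cn^3$.

If independent variables $X_i$ have densities bounded by $A$ and $\sum a_i^2=1$, then $\sum a_iX_i$ has density bounded by $\sqrt2A$ [19, Theorem 1.2]. Hence $\pi(|\Lambda-\Lambda(x)|\le t)\le Ct/n^{3/2}$. The same event has probability one under $P_t(x,\cdot)$, which proves (2.3).

For the upper bound, (G) is clear. We will verify (M) with $H=16\sqrt n$ and with $p$ independent of $n$.

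*Cutting the ring.* Put $r=\lfloor n/20\rfloor$, and let $J(a)$ be the set of sites at distance at least $r$ from $a$. Call a state *$(M,a)$-ready* if
$$
\max h\le M,\qquad h_a\ge M-4\sqrt n,\qquad\text{the pointer is in }J(a).
$$
For $k\in J(a)$, an *$(M,a,k)$-stage* runs the process until one of three things happens: $h_k$ reaches $M+2\sqrt n$, the pointer hits $a$, or the maximum reaches $M+4\sqrt n$. The stage *succeeds* if it ends in the first way, with all heights on $J(a)$ at least $M+\sqrt n$. The resulting state is then $(M+4\sqrt n,a')$-ready for every $a'\in J(a)\cap J(k)$.

We claim that the $(M,a,k)$-stages of any two $(M,a)$-ready states can be coupled so that, with probability at least $c$:

- both stages succeed, and the final heights agree on $J(a)$;
- if the initial heights agree at all sites within distance $r$ of $a$, the final states are identical.

To prove this, unroll the ring into the segment $\{0,\dots,n\}$, with both ends standing for $a$. Then $J(a)=[r,n-r]$. The ring process and the segment process coincide until the pointer reaches an end. Run each segment process until column $k$ reaches $M+2\sqrt n$. By Theorem 1.1(i), its final profile is described by the two paths leaving $(k,M+2\sqrt n)$. These use independent edges, so it suffices to treat the right-hand path.

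On the edges between $k$ and $n-r$, give the two copies the same free web. By Donsker's theorem, the free path from $(k,M+2\sqrt n)$ stays in $[M+\sqrt n,M+3\sqrt n]$ up to site $n-r$ with probability at least $c$. With probability tending to one, all the $T_i$ of both copies are at most $\sqrt n$. On these events, (1.2) shows by induction that both true paths equal the free path up to $n-r$.

On the last $r$ edges, both pointers start on the near side. If the initial heights agree on $[n-r,n]$, use identical zigzags there. Otherwise use independent ones.

For each copy, apply Theorem 1.3 from site $n-r$. With probability at least $c$, the walk $S$ never rises more than $\sqrt n/2$ above its starting value, and ends at least $8\sqrt n$ below it. Intersect this event with the event in Theorem 1.3. The path then stays strictly below $M+4\sqrt n$. If it were still alive at site $n$, we would have
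$$
h_a<y_n\le M-5\sqrt n+n^{1/4},
$$
contrary to readiness. So it is absorbed by site $n$, and the pointer never reaches that site. Heights from the absorption site onwards are unchanged. With identical zigzags, the two copies have identical final heights on these edges.

When this happens on both sides of $k$, neither pointer reaches $0$ or $n$. Since heights only increase, neither maximum reaches $M+4\sqrt n$. The segment processes thus give two successful stages on the ring, and the claim follows.

*Five moves.* Start from two states with all heights at most $M$. We abandon the sequence as soon as a move fails.

First, run each copy until its maximum equals $M$. This takes finite time by (G). Let $a_1$ and $a_2$ be sites where the respective maxima are attained.

Second, run copy $s\in\{1,2\}$ until its pointer is in $J(a_s)$ or its maximum reaches $M+4\sqrt n$. Success means the first outcome.

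If the pointer is not already in $J(a_s)$, let $j$ be its position and compare with the process on the segment $[a_s-r,a_s+r]$. As above, with probability at least $c$, both paths from $(j,M+2\sqrt n)$ stay in $[M+\sqrt n,M+3\sqrt n]$ on the whole segment. On this event the pointer reaches an end of the segment while all heights are still at most $M+3\sqrt n$. So the move succeeds with probability at least $c$ for each copy, and we run the copies independently. After success, copy $s$ is $(M+4\sqrt n,a_s)$-ready. Denote its pointer position by $k_s$.

Third, let copy $s$ perform an $(M+4\sqrt n,a_s,k_s)$-stage, again independently. By the claim, applied to two equal states, both stages succeed with probability at least $c$. Each set $J(\cdot)$ omits fewer than $n/10$ sites, so we can choose
$$
a\in J(a_1)\cap J(k_1)\cap J(a_2)\cap J(k_2).
$$
Both copies are now $(M+8\sqrt n,a)$-ready.

Fourth, perform coupled $(M+8\sqrt n,a,k)$-stages, with $k=a+\lfloor n/2\rfloor$. With probability at least $c$, both succeed, leaving both pointers at $k$ and equal heights on $J(a)$.

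Fifth, move the cut to $a'=a+\lfloor n/4\rfloor$. Both copies are $(M+12\sqrt n,a')$-ready. Their heights agree within distance $r$ of $a'$, because those sites lie in $J(a)$. Coupled $(M+12\sqrt n,a',k)$-stages therefore make the two states identical with probability at least $c$.

Whether the moves succeed or fail, no height exceeds $M+16\sqrt n$. This proves (M).

Theorem 2.1 and the inequality $W^*\le W(x)+W(x')$ now give, for all $t\ge0$ and all sufficiently small $c$,
$$
\|P_t(x,\cdot)-P_t(x',\cdot)\|\le C\exp\Big(-c\,\frac{t-W(x)}{n^{3/2}}\Big)\exp\Big(c\,\frac{W(x')}{n^{3/2}}\Big).
$$
Integrate over $x'$ with respect to $\pi$. For small enough $c$, the last factor has bounded mean by (2.4). This proves (2.1). ∎

**Remark 2.4.** Integrating (2.1) against $\pi$ shows that, in equilibrium, observables bounded by one have covariance at most $C\exp(-ct/n^{3/2})$ at time lag $t$. The proof of (2.3) applies to any dynamics whose total displacement by time $t$ is at most $t$, so the order $n^{3/2}$ is optimal in that class. Measured in sweeps of $n$ time units, the dynamic exponent is $1/2$, as predicted in [12]. Our bounds concern total variation. We make no claim about the $L^2$ relaxation time of [5], the lifted TASEP, or factor fields violating (0.2).
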